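\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\Tg}{\mathcal{T}_g}
\DeclareMathOperator{\Mcg}{Mcg}

\begin{document}
\title{A Short Proof of Rigidity for Handlebody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hensel proved that, in genus at least three, every injection of a
  finite index subgroup of the handlebody group into the ambient mapping
  class group is a conjugation. We give a short proof which assumes no
  rigidity theorem for curve graphs, disk graphs or mapping class groups.
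  It applies to every subgroup containing a power of each meridian twist.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Ivanov \cite{Iva2}, one expects an injection between
large subgroups of a mapping class group to come from a homeomorphism of
the surface. See \cite{Kor, Luo, BeM, BM, Sha, AS} for results in this
direction. This article concerns the case of handlebody groups.

\smallskip
Let $V$ be a handlebody of genus $g$ with boundary $\Sigma$, and let
$\Mcg(\Sigma)$ be the group of isotopy classes of all homeomorphisms of
$\Sigma$, orientation preserving or not. The classes which extend over $V$
form the \emph{handlebody group} $\Hg$. An essential simple closed curve on
$\Sigma$ is a \emph{meridian} if it bounds a disk in $V$, and the Dehn
twists about meridians generate the \emph{twist group} $\Tg<\Hg$. We give a
new proof of the following theorem of Hensel \cite{Hen}.

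\begin{theorem}[Rigidity]\label{thm:main}
  Let $g\geq 3$, and let $\Gamma<\Hg$ contain a nonzero power of the Dehn
  twist about each meridian. For example, $\Gamma$ may be any finite index
  subgroup of $\Hg$ or of $\Tg$. Then every injective homomorphism
  $f:\Gamma\to\Mcg(\Sigma)$ is conjugation by a unique element of
  $\Mcg(\Sigma)$.
\end{theorem}

\begin{corollary}\label{cor:comm}
  For $g\geq 3$, both $\Hg$ and $\Tg$ have abstract commensurator $\Hg$.
\end{corollary}

The genus bound is left implicit in the arXiv version of \cite{Hen}. It is
necessary, as the statement fails for $g=1,2$ (Remark~\ref{rem:low}). We do
not discuss the results of \cite{Hen} on targets of higher genus.

Hensel's proof first locates the images of twists by studying how
subsurface stabilizers can map to products of mapping class groups. It then
appeals to three earlier rigidity theorems: those of Aramayona--Souto
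\cite{AS} for groups containing powers of all twists, of Bell--Margalit
\cite{BM} for curve graphs of spheres, and of Korkmaz--Schleimer \cite{KS}
for automorphisms of the disk graph. Hensel--Horbez \cite{HH} later
recovered the commensurator of $\Hg$ using measured groupoids, again
relying on \cite{KS}.

\subsection*{Methods of Proof}
We use none of these theorems. Besides elementary surface topology, we need
the Nielsen--Thurston classification, the generation of the mapping class
group of a punctured sphere by half twists, and the fact that disk systems
are connected by handle slides. The proof has three steps.

In Section~\ref{sec:twists} a count locates the images of twists. For the
$3g-3$ twists of a pants decomposition we find $3g-3$ different
Nielsen--Thurston pieces among their images, and the surface has room for
no more. This is a variant of arguments with Abelian subgroups of maximal
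rank, as in \cite{AS, KK}.

In Section~\ref{sec:one} we cut $\Sigma$ along a disk system and read off a
homeomorphism from the image of a polygon through the punctures. The
techniques here are known. Adjacency in pants decompositions is used in
\cite{BeM, Sha}. The argument with two chords is a form of the pentagon
lemma of \cite{Kor, Luo} which we take from \cite{AL1} (compare also
\cite[Section~6.7]{Wst}). Polygons appear in \cite{AL1} as cyclic chains,
and propagation along generators is used in \cite{Put, AL2}.

In Section~\ref{sec:change} we correct this homeomorphism by twists and
show that the result is independent of the disk system. This plan is that
of \cite{KS}, but we carry it out differently. Since we already have a
homeomorphism for \emph{every} disk system, we can measure the twisting by
comparing the homeomorphisms before and after a handle slide. This makes it
unnecessary to characterize topological types of disks, to prove that the
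complex of dual disks is connected, or to prove that any map is surjective.

\section{Preliminaries}

We assume $g\geq 3$ except in Remark~\ref{rem:low}. Curves are simple,
closed, essential and non-peripheral. They are taken up to isotopy, and
represented by geodesics when needed. Two curves \emph{cross} if their
geometric intersection number is positive. A curve is \emph{dual} to a
component $a$ of a multicurve $M$ if it crosses $a$ and no other component
of $M$. Dual curves always exist.

Nonzero powers of the twists $T_a,T_b$ commute exactly when $a,b$ do not
cross, and $T_a^k(b)\neq b$ if $a,b$ cross and $k\neq 0$. We refer to
\cite{FM} for these and other basic facts.

\subsection{Canonical Reduction Systems and Commuting Elements}
Every $\phi\in\Mcg(\Sigma)$ has a positive power which is a product of
twists about the curves of its canonical reduction system and of
pseudo-Anosov maps on some of the complementary components
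\cite{BLM, Iva1}. The \emph{pieces} of $\phi$ are all curves of this system
and the pseudo-Anosov components, each of the latter labeled by its
unordered pair of invariant foliations. The set $L(\phi)$ of pieces
satisfies
\[ L(\phi^k)=L(\phi)\quad(k\neq0),\qquad
   L(\psi\phi\psi^{-1})=\psi L(\phi). \]
Two pieces \emph{cross} if they are different and cannot be isotoped to be
disjoint. In particular, pieces with the same subsurface and different
labels cross. Two sets of pieces cross if a member of one crosses a member
of the other. A set of pairwise non-crossing pieces has at most $3g-3$
members, since choosing a curve in each subsurface turns it into a
multicurve. The next fact is standard.

\begin{lemma}\label{lem:commute}
  Mapping classes $\phi,\psi$ have commuting nonzero powers if and only if
  $L(\phi)$ and $L(\psi)$ do not cross.
\end{lemma}
\begin{proof}
  If powers commute, then a power of each fixes the reduction curves of the
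  other. A curve fixed by a power of a mapping class crosses none of its
  pieces. So two crossing pieces would have the same subsurface, which is
  impossible since commuting pseudo-Anosov maps have the same foliations.
  Conversely, pseudo-Anosov maps with the same pair of foliations have a
  common nonzero power up to boundary twists \cite{McCa}, and maps with
  disjoint supports commute.
\end{proof}

\subsection{Arcs and Polygons}
Let $S$ be a sphere with $n\geq5$ punctures. An \emph{arc} is a simple arc
joining two different punctures, and \emph{we identify it with the curve
surrounding it}. Two different arcs cross unless they are disjoint,
endpoints included. They are \emph{adjacent} if their intersection is a
single common endpoint.

A \emph{polygon} is an embedded circle through all the punctures
$v_1,\dots,v_n$, numbered cyclically. It consists of $n$ arcs, its
\emph{edges}. Its \emph{diagonals} are the arcs $d_i^+,d_i^-$ which join
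$v_{i-1}$ to $v_{i+1}$ in the upper and lower complementary disk. By the
Alexander trick, a combinatorial isomorphism between two polygons is
induced by exactly two homeomorphisms up to isotopy. They differ by the
reflection which exchanges the two disks. In particular, \emph{a mapping
class fixing all edges and one diagonal of a polygon is trivial}.

A \emph{switch} of a polygon is its image under a left or right half twist
about one of its edges $v_iv_{i+1}$. This replaces the two neighboring edges
by $d_i^{\pm}$ and $d_{i+1}^{\mp}$. The old and new polygon share the
diagonal $d_{i+3}^+$, and any two of their edges are equal, adjacent or
disjoint.

\begin{lemma}\label{lem:switch}
  Any two polygons are joined by a sequence of switches.
\end{lemma}
\begin{proof}
  The orientation preserving mapping class group of $S$ is transitive on
  polygons, and is generated by the half twists about the edges of any one
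  polygon \cite[Section~9.1]{FM}.
\end{proof}

\subsection{Handlebodies}
A \emph{disk system} is a multicurve $C$ of $g$ meridians with connected
complement. Then $S_C=\Sigma-C$ is a sphere with $n=2g\geq6$ punctures,
namely the two sides $c^+,c^-$ of each $c\in C$. Let $\D(C)$ be the set of
curves which cross no curve of $C$. These are meridians, as is every curve
in a planar subsurface bounded by meridians. Every meridian lies in some
$\D(C)$, and every non-separating meridian lies in some $C$.

If $c\in C$ and $a$ is an arc of $S_C$ with exactly one endpoint in
$\{c^+,c^-\}$, then replacing $c$ by the curve $a$ gives a disk system
$C[c\to a]$. We call it a \emph{slide} of $C$. Note that $C$ is in turn a
slide of $C[c\to a]$. The following is classical.

\begin{lemma}\label{lem:slide}
  Any two disk systems are joined by a sequence of slides.
\end{lemma}
\begin{proof}
  By \cite{Waj} they are joined by moves which replace one curve $c\in C$
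  by a curve $c'$ disjoint from $C$. Such a $c'$ separates $c^+$ from $c^-$
  in $S_C$. Enlarge a disk around $c^+$, one puncture at a time, until its
  boundary is $c'$. Each step is a slide.
\end{proof}

Consider an embedded path which visits the punctures of $S_C$ in an order
$p_1,\dots,p_n$ of our choice. Let $z_k$, for $2\leq k\leq n-2$, be the curve
surrounding its segment from $p_1$ to $p_k$. We call
$C\cup\{z_2,\dots,z_{n-2}\}$ a \emph{linear} pants decomposition of $\Sigma$.
Its pairs of pants are $Y_2,\dots,Y_{n-1}$, where $Y_k$ contains $p_k$, and
$z_k$ lies between $Y_k$ and $Y_{k+1}$. In addition, $Y_2$ contains $p_1$ and
$Y_{n-1}$ contains $p_n$.

\section{Images of Twists}\label{sec:twists}

In this section and the next we fix a mapping class $\phi_a$ for each
meridian $a$, write $L(a)=L(\phi_a)$, and assume that
\begin{equation}\label{eq:cross}
  a \text{ crosses } b \quad\Longleftrightarrow\quad
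  L(a) \text{ crosses } L(b).
\end{equation}
In the application, $\phi_a$ will be the image of a power of $T_a$.

\begin{proposition}\label{prop:count}
  For each disk system $C$ there is an injective map $\iota$ from $\D(C)$
  to the set of curves on $\Sigma$ with the following properties.
  \begin{enumerate}[i)]
  \item $L(c)=\{\iota c\}$ for $c\in C$, and
    $L(a)\setminus\iota C=\{\iota a\}$ for curves $a$ in $S_C$.
  \item Two curves of $\D(C)$ cross if and only if their images do.
  \item The images of all curves in $S_C$ lie in one component $W$ of
    $\Sigma-\iota C$.
  \end{enumerate}
  In particular, $L(a)$ consists of curves for every meridian $a$.
\end{proposition}
\begin{proof}
  Let $P\supset C$ be a pants decomposition. For $a\in P\setminus C$, let
  $a^*$ be dual to $a$ in $P$. It lies in $S_C$, so it is a meridian. For
  $c\in C$, let $c^*$ be a meridian dual to $c$ in $C$. To find one, take a
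  linear pants decomposition in which $c$ borders two different pairs of
  pants, and choose $c^*$ in their union.

  For each $x\in P$ pick a piece $\iota x\in L(x)$ which crosses $L(x^*)$.
  By \eqref{eq:cross}, for different $x,y\in P$ we have
  \begin{equation}\label{eq:private}
    \iota x\notin L(y)\qquad\text{if } x\notin C \text{ or if } x,y\in C.
  \end{equation}
  So the $3g-3$ pieces $\iota x$ are all different. No two members of
  $\bigcup_{x\in P}L(x)$ cross, and hence this set has no further members.
  Now \eqref{eq:private} gives i) for the curves of $P$. Since i)
  determines $\iota x$ without reference to $P$, we obtain a map $\iota$
  from $\D(C)$ to pieces.

  The pieces in $\iota C$ cross no $L(b)$ with $b\in\D(C)$, so ii) follows
  from i) and \eqref{eq:cross}. The map is injective, since two curves of
  $\D(C)$ either cross or lie in a common $P$.

  If $\iota c$ were a subsurface for some $c\in C$, its boundary curves
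  would belong to $L(c)$. By i) it would then be all of $\Sigma$, and would
  cross every other piece. So $\iota C$ is a multicurve. Any two curves in
  $S_C$ are crossed by a third, so ii) implies iii). Finally, if $\iota a$
  were a subsurface for a curve $a$ in $S_C$, its boundary would lie in
  $\iota C$ by i). It would then be all of $W$, and would cross the image
  of every other curve in $S_C$, contrary to ii).
\end{proof}

\section{Rigidity of the Disk Graph}

\begin{theorem}\label{thm:disk}
  Assuming \eqref{eq:cross}, there is a unique $h\in\Mcg(\Sigma)$ such that
  $h(a)\in L(a)$ for every meridian $a$.
\end{theorem}

When all $\phi_a$ are Dehn twists, this says that superinjective maps from
the disk graph to the curve graph are induced by mapping classes. Thus we
also recover the disk graph theorem of \cite{Hen}, and that of \cite{KS} for
handlebodies without spots.

\subsection{One Disk System}\label{sec:one}
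Fix a disk system $C$, and let $\iota$ be as in
Proposition~\ref{prop:count}. It takes pants decompositions containing $C$
to pants decompositions.

\begin{lemma}\label{lem:far}
  Let $P\supset C$ be a pants decomposition. Suppose that the four sides of
  $a,b\in P$ lie in four different pairs of pants. Then no pair of pants of
  $\iota P$ is bordered by both $\iota a$ and $\iota b$.
\end{lemma}
\begin{proof}
  The four-holed spheres around $a$ and $b$ contain disjoint meridians
  $a^*,b^*$ dual to $a,b$ in $P$. By \eqref{eq:cross} and
  Proposition~\ref{prop:count}, $L(a^*)$ and $L(b^*)$ contain curves dual
  to $\iota a$ and $\iota b$ in $\iota P$, and these do not cross. In a
  pair of pants $Y$ bordered by $\iota a$ and $\iota b$, they would give
  two disjoint essential segments, the first with both ends on $\iota a$
  and the second with both ends on $\iota b$. One of the two curves, say
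  $\iota b$, accounts for only one boundary circle of $Y$. Then the second
  segment cuts $Y$ into two annuli, and the first cannot be essential.
\end{proof}

\begin{proposition}\label{prop:one}
  Some element of $\Mcg(\Sigma)$ agrees with $\iota$ on $\D(C)$.
\end{proposition}
\begin{proof}
  We construct a homeomorphism $S_C\to W$ and then reglue.
  \begin{description}
  \item[The complement of $\iota C$ is connected] By iii), a component
    other than $W$ would be a pair of pants of $\iota P$ for every pants
    decomposition $P\supset C$. It would be bordered by two different
    curves $\iota c,\iota d$ of $\iota C$. This contradicts
    Lemma~\ref{lem:far} for a linear $P$ with
    $(p_2,p_3,p_4,p_5)=(c^+,c^-,d^+,d^-)$. Hence $W=\Sigma-\iota C$ is a
    sphere with $n$ punctures.

  \item[Arcs map to arcs] Given an arc $a$, take a linear $P$ with $z_2=a$.
    Let $U\subset W$ be the union of the two pairs of pants of $\iota P$
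    along $\iota a$. By Lemma~\ref{lem:far}, no $\iota z_k$ with $k\geq4$
    borders $U$. Since $W$ is planar and $U\neq W$, it follows that $U$ is
    a disk with three punctures, bounded by $\iota z_3$. So $\iota a$ is an
    arc.

  \item[Adjacent arcs map to adjacent arcs] Let $b$ be adjacent to $a$.
    Choose the path above to begin with $a=p_1p_2$ and $b=p_2p_3$, and
    close it up to a polygon. The curve $\iota b$ crosses $\iota a$ but not
    $\iota z_3$, so it lies in $U$. The edges $p_3p_4$ and $p_np_1$ are
    disjoint and both cross $z_3$. The first misses $a$ and the second
    misses $b$. Their image curves therefore contain two disjoint essential
    chords of $U$, one missing $\iota a$ and one missing $\iota b$.

    An essential chord cuts off one puncture of $U$ and misses exactly one
    arc of $U$, which joins the other two. As $\iota a\neq\iota b$, our
    chords are not parallel. So they cut $U$ into a row of three
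    once-punctured disks. The arcs $\iota a,\iota b$ join the middle
    puncture to the two outer ones, and are adjacent.

  \item[Each polygon gives a homeomorphism] By the previous stage, the
    images of the edges of a polygon $Q$ form a polygon. Choose a
    homeomorphism $h_Q:S_C\to W$ which agrees with $\iota$ on these edges.
    The arc $h_Q^{-1}\iota(d_i^\pm)$ is adjacent to the four edges at
    $v_{i-1}$ and $v_{i+1}$ and is disjoint from the others. So it is
    $d_i^+$ or $d_i^-$. Now $d_i^s$ crosses $d_{i+1}^t$ exactly when $s=t$.
    Hence $h_Q^{-1}\iota$ either preserves all signs or reverses all signs.
    Composing with the reflection if necessary, we may assume that $h_Q$
    agrees with $\iota$ on the diagonals as well.

  \item[These homeomorphisms coincide] If $Q'$ is a switch of $Q$, then
    $h_Q$ and $h_{Q'}$ agree on all edges and one diagonal of $Q'$, so they
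    are isotopic. By Lemma~\ref{lem:switch}, $h=h_Q$ is independent of $Q$,
    and thus agrees with $\iota$ on all arcs. Any other curve $x$ in $S_C$
    has at least three punctures on each side, and the arcs disjoint from
    $x$ fill both sides. So $h(x)$ is the only curve in $W$ which crosses
    none of their images, and $\iota x=h(x)$.

  \item[Regluing] Let $c\in C$, and let $p\neq c^\pm$ be a puncture. Take a
    linear $P$ with $(p_1,p_4,p_5)=(p,c^+,c^-)$. By Lemma~\ref{lem:far} for
    $z_2$ and $c$, the curve $\iota c$ does not border $h(Y_2)$. So $h(p)$
    is not a side of $\iota c$. Therefore $h$ maps the two sides of each
    $c\in C$ to the two sides of $\iota c$. After an isotopy it extends to
    a homeomorphism of $\Sigma$ taking each $c$ to $\iota c$. \qedhere
  \end{description}
\end{proof}

\subsection{Changing the Disk System}\label{sec:change}
For a disk system $C$, put
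\[ H(C)=\{h\in\Mcg(\Sigma) : h(a)\in L(a)\text{ for all }a\in\D(C)\}. \]
This set is nonempty by Proposition~\ref{prop:one}, and it is invariant
under right multiplication by twists about the curves of $C$. For any two
disk systems $C,C'$ we have
\begin{equation}\label{eq:agree}
  h(x)=h'(x)\qquad\text{if } h\in H(C),\ h'\in H(C'),\
  x\in\D(C)\cap\D(C').
\end{equation}
Indeed, if $x$ is non-separating, then it belongs to a disk system, and
$L(x)$ has only one member. If $x$ is separating, then so are $h(x)$ and
$h'(x)$. But $L(x)\subset\{\iota x\}\cup\iota C$ contains at most one
separating curve, because $\Sigma-\iota C$ is connected.

\begin{lemma}\label{lem:multitwist}
  If $h\in H(C)$ and $h'\in H(C[c\to a])$, then $h^{-1}h'$ is a multitwist
  about $C\cup\{a\}$.
\end{lemma}
\begin{proof}
  The multicurve $C\cup\{a\}$ cuts $\Sigma$ into a pair of pants with three
  different boundary curves and a sphere $B$ with $2g-1\geq5$ punctures. By
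  \eqref{eq:agree}, $h^{-1}h'$ fixes each curve of $C\cup\{a\}$ and each
  arc of $B$. So it is trivial on $B$, preserves orientation, and is
  trivial on the pair of pants. Thus it is a multitwist
  \cite[Proposition~3.20]{FM}.
\end{proof}

Say that $h\in H(C)$ is \emph{adapted} to $C$ if it also lies in $H(C')$ for
every slide $C'$ of $C$.

\begin{lemma}\label{lem:exist}
  Every disk system $C$ has an adapted mapping class.
\end{lemma}
\begin{proof}
  Fix $h\in H(C)$ and $c\in C$. Let $A^\pm$ be the set of arcs from $c^\pm$
  which do not end at $c^\mp$. For each $a\in A^+\cup A^-$,
  Lemma~\ref{lem:multitwist} lets us choose an integer $t(a)$ with
  \[ hT_c^{t(a)}\in H(C[c\to a]), \]
  since twists about the other curves of $C\cup\{a\}$ preserve
  $H(C[c\to a])$. We claim that $t$ is constant.

  Suppose that $a\in A^+$ and $b\in A^-$ are disjoint, and let $x$ be dual
  to $c$ in $C\cup\{a,b\}$. Then $x$ lies in $\D(C[c\to a])$ and in
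  $\D(C[c\to b])$. By \eqref{eq:agree} we have
  $T_c^{t(a)}(x)=T_c^{t(b)}(x)$, so $t(a)=t(b)$.

  Two adjacent arcs in $A^+$ are disjoint from a common arc in $A^-$, so
  they have the same value of $t$. Every polygon has an edge in $A^+$, and
  any two such edges of a polygon and one of its switches are equal or
  adjacent. By Lemma~\ref{lem:switch}, $t$ is constant on $A^+$. Each arc
  in $A^-$ is disjoint from one in $A^+$, and the claim follows.

  Denote the constant by $t_c$. Then $h\prod_{c\in C}T_c^{t_c}$ is adapted
  to $C$.
\end{proof}

\begin{lemma}\label{lem:equal}
  If $h$ is adapted to $C$ and $h'$ is adapted to $C'=C[c\to a]$, then
  $h=h'$.
\end{lemma}
\begin{proof}
  We know that $h^{-1}h'$ is a multitwist about $M=C\cup\{a\}$. It is
  enough to find, for each $e\in M$, a curve dual to $e$ in $M$ on which
  $h$ and $h'$ agree.

  Both $h$ and $h'$ lie in $H(C)\cap H(C')$. A dual to $a$ lies in $\D(C)$
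  and a dual to $c$ lies in $\D(C')$, so \eqref{eq:agree} settles these two
  cases.

  Now let $e\in C\cap C'$. Since $g\geq3$, there is a second curve
  $e'\in C\cap C'$. Each of $e,e'$ has a side in the large component $B$ of
  $\Sigma-M$. Join these sides by an arc $b$ in $B$. Then $E=C[e\to b]$ and
  $E'=C'[e\to b]$ are slides, so $h\in H(E)$ and $h'\in H(E')$. A curve
  dual to $e$ in $M\cup\{b\}$ lies in $\D(E)\cap\D(E')$, and
  \eqref{eq:agree} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
  By Lemmas~\ref{lem:exist}, \ref{lem:equal} and~\ref{lem:slide}, a single
  mapping class $h$ is adapted to all disk systems. Every meridian $a$ lies
  in some $\D(C)$, so $h(a)\in L(a)$. Any mapping class with this property
  is adapted to all disk systems, and so equals $h$ by
  Lemma~\ref{lem:equal}.
\end{proof}

\section{Rigidity for Subgroups of the Handlebody Group}

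\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For each meridian $a$, choose $k\neq0$ with $T_a^k\in\Gamma$ and put
  $\phi_a=f(T_a^k)$. The set $L(a)=L(\phi_a)$ does not depend on $k$. Since
  $f$ is injective, $\phi_a$ and $\phi_b$ have commuting nonzero powers
  exactly when $a$ and $b$ do not cross. So \eqref{eq:cross} holds by
  Lemma~\ref{lem:commute}. Let $h$ be given by Theorem~\ref{thm:disk}.

  Let $\gamma\in\Gamma$. From
  $\gamma T_a^k\gamma^{-1}=T_{\gamma a}^{\pm k}$ we get
  $f(\gamma)L(a)=L(\gamma a)$. Hence, for every meridian $a$,
  \[ f(\gamma)h\gamma^{-1}(a)\in f(\gamma)L(\gamma^{-1}a)=L(a). \]
  The uniqueness in Theorem~\ref{thm:disk} gives $f(\gamma)h\gamma^{-1}=h$,
  that is, $f(\gamma)=h\gamma h^{-1}$. If $f$ is also conjugation by $h'$,
  then $L(a)=\{h'(a)\}$ for all $a$, and so $h'=h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
  We argue as in \cite{Hen}. Let $G$ be $\Hg$ or $\Tg$. Conjugation maps
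  $\Hg$ to the abstract commensurator of $G$, and this map is injective by
  the uniqueness in Theorem~\ref{thm:main}. By the same theorem, an
  isomorphism between finite index subgroups of $G$ is conjugation by some
  $h\in\Mcg(\Sigma)$. For each meridian $a$, a nonzero power of $T_{h(a)}$
  then extends over $V$, which forces $h(a)$ to be a meridian
  \cite[Theorem~1]{McCu}. So $h$ takes a disk system to a disk system. It
  extends over the disks and then over the complementary ball, and
  therefore $h\in\Hg$.
\end{proof}

\begin{remark}\label{rem:low}
  For $g=1,2$, the group $\Mcg(\Sigma)$ has a central involution $j$ acting
  by $-1$ on homology. Let $a$ be a non-separating meridian. Let $\Gamma$
  be generated by $T_a^3$ and the kernel of the action of $\Hg$ on
  $H_1(\Sigma;\Z/6)$. It has finite index in $\Hg$, and its action on
  $H_1(\Sigma;\Z/2)$ defines a surjection $\chi:\Gamma\to\Z/2$. The group
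  $\Gamma$ acts trivially on $H_1(\Sigma;\Z/3)$, while $j$ does not. So
  $\gamma\mapsto\gamma j^{\chi(\gamma)}$ is an injective homomorphism which
  is not a conjugation.
\end{remark}

\end{document}
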